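\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\def\Re{\mathbf{R}}
\def\ep{\varepsilon}
\def\da{\delta}
\def\Li{\mathrm{Li}}
\def\Ls{\mathrm{Ls}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Recovering utility on a common scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the utility recovery theorem of Chambers, Echenique and Lambert: when standard preferences over monetary acts converge, so do their utility functions, Bernoulli indices and aggregators. The original proof has a separate limiting argument for each of the three objects. Ours uses compactness once. All standard utilities agree on lotteries over the best and the worst prize, and measuring acts against these lotteries gives uniform convergence of utility directly. The other two conclusions follow by substitution. The proof needs only half of the definition of convergence of preferences, and that half is also necessary.
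\end{abstract}

\maketitle

\section{Introduction}

An economist who estimates a model of choice under uncertainty usually reports the components of a utility function: an index that measures risk attitudes, and a prior, or some other rule for aggregating across states. Choice data, however, are informative about a preference relation. To justify the report, one has to know that a good approximation of the preference delivers a good approximation of each component.

The main result of \citet[Theorem~2]{CEL2023}, henceforth CEL, provides this guarantee. It concerns monotone preferences over monetary Anscombe-Aumann acts that evaluate objective lotteries by expected utility. Subjective expected utility, max-min expected utility \citep{GS1989}, Choquet expected utility \citep{schmeidler1989} and variational preferences \citep{MMR2006} are all covered. If such preferences converge, then so do the normalized Bernoulli index $u$, the utility over acts $V$, and the aggregator $H$.

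The purpose of this note is to give a simpler proof of that result, which is Theorem~\ref{thm:main} below. CEL first prove that the indices converge. They then pass to utilities by way of certainty equivalents, and finally to aggregators by inverting the indices state by state. Each stage has its own limiting argument, and subsequences are extracted five times in all.

We treat $V$ first, and we measure acts in probability instead of money. The lottery that pays the best prize with probability $t$, and the worst prize otherwise, has utility $t$ for \emph{every} preference in the model. Because the scale is common, one application of compactness shows that the utilities converge uniformly. For the same reason, $u$ and $H$ are restrictions of $V$ to sets of acts that do not depend on the preference, so they need no argument of their own. We use no certainty equivalents, no intermediate value theorem, and no sequential criterion for convergence in the compact-open topology. The only outside fact in the proof is that the space of acts is compact.

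As a by-product, we obtain a condition on preferences that is both necessary and sufficient for the representations to converge (Proposition~\ref{prop:converse}). It is strictly weaker than the hypothesis of the theorem.

\paragraph{Related literature.}

The closest work is CEL, whose proof is the only earlier one that we know for the theorem. Two of our ingredients appear there. The first step of their proof compares sure amounts of money with lotteries over the extreme prizes. Their Proposition~1, on certainty equivalents of lotteries, passes an indifference to the limit along a scale shared by all preferences. What we add is the observation that the first comparison, when applied to all acts at once, proves the whole theorem. CEL also study noisy choice and, following \citet{CEL2021}, the recovery of preferences from finite experiments. We do not revisit those results.

The tools are classical. Measuring utility by a probability of the best prize goes back to \citet{vNM1947} and \citet{HM1953}. More recently, \citet{CE2025} use this scale to bound the uniform distance to expected utility when an axiom holds only approximately. The topology on preferences comes from \citet{kannai1970} and \citet{hildenbrand1970}. The property of it that we use, that a compact set missed by the limit is eventually missed by the sequence, is part of the definition in \citet{fell1962}.

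It is also a familiar idea that a utility normalized along a fixed path varies continuously with the preference; see \citet{kannai1970} and \citet{mascolell1974}. \citet{CEL2018} use it to show that strictly monotone preferences are homeomorphic to ordinal equivalence classes of utilities. Without monotonicity, \citet{mascolell1977} proves that some jointly continuous utility exists, though not one of a prescribed form. \citet{BS1994} study the continuity of the opposite map, from utilities to preferences. Our proofs do not invoke any of these results.

\section{The Question}\label{sec:question}

Suppose that estimates $\succeq^k$ converge to a preference $\succeq$, and that these are represented by $V^k$ and $V$. To compare $V^k(f)$ with $V(f)$, it is natural to replace the act $f$ with a simpler one that is indifferent to it. Which simple acts should we use?

Sure amounts of money have two drawbacks. The utility of an amount $x$ is $u^k(x)$, which changes with $k$, so one must first show that the indices converge. In addition, indices are only assumed to be weakly increasing, so certainty equivalents may fail to converge.

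\begin{example}\label{ex:ce}
Take one state and prizes in $[0,3]$. Let $u$ interpolate linearly between $u(0)=0$, $u(1)=u(2)=1/2$ and $u(3)=1$, and let $\succeq$ and every $\succeq^k$ be the expected utility preference with index $u$. Consider the lotteries that pay $3$ with probability $\frac12+\frac{(-1)^k}{2k}$ and pay $0$ otherwise. They converge. Their certainty equivalents are $1-1/k$ for odd $k$ and $2+1/k$ for even $k$, and do not.\footnote{The second stage of CEL's proof asserts that certainty equivalents converge, so it needs a small repair when $u$ has a flat piece. Arguing along subsequences suffices, since only the utilities of the certainty equivalents matter.}
\end{example}

Lotteries over the two extreme prizes have neither drawback. Their utility is the probability of the better prize, whatever the index may be.

\section{The Model}\label{sec:model}

The model and the terminology are those of CEL.

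\subsection{Basic definitions and notation}

There is a finite set $S$ of states and an interval $[a,b]$ of monetary prizes, with $a<b$. A \df{lottery} is a Borel probability measure on $[a,b]$, and $\da_x$ is the lottery that pays $x$ for sure. The set $\Delta([a,b])$ of lotteries is compact and metrizable in the weak* topology \citep[Theorem~15.11]{AB2006}. Hence so is the set of \df{acts} $X=\Delta([a,b])^S$, in the product topology. We identify a lottery with the constant act that delivers it in every state.

A \df{preference} $\succeq$ is a complete and transitive relation on $X$ that is closed in $X\times X$. Its symmetric part is $\sim$. A function $V:X\to\Re$ \df{represents} $\succeq$ when $f\succeq g$ is equivalent to $V(f)\geq V(g)$. The preference is \df{weakly monotone} if $f\succeq g$ holds whenever $\int\varphi\diff f(s)\geq\int\varphi\diff g(s)$ for every state $s$ and every continuous, weakly increasing $\varphi:[a,b]\to\Re$. In particular, weak monotonicity gives $\da_b\succeq f\succeq\da_a$ for all $f\in X$.

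\subsection{Convergence of preferences and utilities}

Given a sequence of preferences, let $\Ls(\succeq^k)$ consist of the pairs $(f,g)$ each of whose neighborhoods meets $\succeq^k$ for infinitely many $k$. Define $\Li(\succeq^k)$ in the same way, with ``all but finitely many'' in place of ``infinitely many.'' \df{Closed convergence}, written ${\succeq^k}\to{\succeq}$, means that $\Li(\succeq^k)={\succeq}=\Ls(\succeq^k)$.

Functions carry the compact-open topology. All their domains are compact here, so this is the topology of the supremum norm $\norm{\cdot}$.

\subsection{Standard preferences}

Let $U$ be the set of continuous, weakly increasing $u:[a,b]\to\Re$ normalized by $u(a)=0$ and $u(b)=1$. A weakly monotone preference is \df{standard} if it is represented by a continuous $V:X\to\Re$ such that, for some $u\in U$,
\[
V(p)=\int u\diff p\qquad\text{for every lottery }p.
\]
We then call $(V,u)$ a \df{standard representation} of the preference. The representation is \df{aggregative}, and is written $(V,u,H)$, if the function $H:[0,1]^S\to\Re$ satisfies
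\[
V(f)=H\Big(\big(\textstyle\int u\diff f(s)\big)_{s\in S}\Big)\qquad\text{for every act }f.
\]

\begin{theorem}[CEL, Theorem 2]\label{thm:main}
Suppose that $\succeq,\succeq^1,\succeq^2,\ldots$ are standard preferences, with standard representations $(V,u),(V^1,u^1),(V^2,u^2),\ldots$, and that ${\succeq^k}\to{\succeq}$. Then:
\begin{enumerate}
\item $V^k\to V$ and $u^k\to u$.
\item When the representations are aggregative, with aggregators $H$ and $H^k$, also $H^k\to H$.
\end{enumerate}
\end{theorem}

The proof, in Section~\ref{sec:pfmain}, uses only the inclusion $\Ls(\succeq^k)\subseteq{\succeq}$. In words, a limit of comparisons made by the estimates must be a comparison that the true preference accepts. This is exactly what utility recovery requires.

\begin{proposition}\label{prop:converse}
Let $\succeq$ and $\succeq^k$ be standard preferences with standard representations $(V,u)$ and $(V^k,u^k)$. Then $(V^k,u^k)\to(V,u)$ if and only if $\Ls(\succeq^k)\subseteq{\succeq}$.
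\end{proposition}

The inclusion can hold without closed convergence, because a standard preference may have thick indifference classes.

\begin{example}\label{ex:thick}
Let $S=\{1,2\}$, $[a,b]=[0,1]$ and $u^k(x)=u(x)=x$. Set
\[
H(z)=\mathrm{median}(z_1,z_2,\tfrac12),\qquad H^k(z)=(1-\tfrac1k)H(z)+\tfrac1k z_1.
\]
These functions are continuous, weakly increasing, and equal to $t$ at $(t,t)$. So they define standard preferences, and $\norm{V^k-V}\leq 1/k$. Consider the open set of acts whose mean payoff is below $1/2$ in state $1$ and above $1/2$ in state $2$. Under $\succeq$ these acts are all indifferent, while every $\succeq^k$ ranks them by their mean payoff in state $1$. Thus for $f=(\da_0,\da_1)$ and $g=(\da_{1/4},\da_1)$ we have $f\succeq g$, but some neighborhood of $(f,g)$ meets no $\succeq^k$. Hence $\succeq^k$ does not converge to $\succeq$.
\end{example}

\section{Proofs}\label{sec:proofs}

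\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

For $t\in[0,1]$, let $\ell_t=t\da_b+(1-t)\da_a$. Every index in $U$ has expectation $t$ under $\ell_t$, so $V^k(\ell_t)=V(\ell_t)=t$.

Fix $\ep>0$. The set
\[
K=\{(f,g)\in X\times X: V(g)\geq V(f)+\ep\}
\]
is compact and disjoint from $\succeq$. So there is $N$ such that $K$ is disjoint from $\succeq^k$ for all $k\geq N$. Otherwise, points chosen from $K\cap{\succeq^k}$ for infinitely many $k$ would have a cluster point in $K\cap\Ls(\succeq^k)\subseteq K\cap{\succeq}$.

Take any $k\geq N$ and any act $f$, and put $t=V^k(f)$. Since $\da_b\succeq^k f\succeq^k\da_a$, we have $t\in[0,1]$, and so $f\sim^k\ell_t$. Therefore neither $(f,\ell_t)$ nor $(\ell_t,f)$ is in $K$, which says that
\[
\abs{V^k(f)-V(f)}=\abs{V(\ell_t)-V(f)}<\ep.
\]
Thus $\norm{V^k-V}\to0$.

Finally, for $x\in[a,b]$ and, in the aggregative case, for $z\in[0,1]^S$,
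\[
(u^k-u)(x)=(V^k-V)(\da_x),\qquad (H^k-H)(z)=(V^k-V)\big((\ell_{z_s})_{s\in S}\big).
\]
So $\norm{u^k-u}$ and $\norm{H^k-H}$ are at most $\norm{V^k-V}$, and both tend to zero.\qed

\subsection{Proof of Proposition~\ref{prop:converse}}

The preceding proof shows that the inclusion is sufficient. For necessity, suppose that $\norm{V^k-V}\to 0$ and let $(f,g)\in\Ls(\succeq^k)$. Choose $k_m\to\infty$ and $(f^m,g^m)\to(f,g)$ with $f^m\succeq^{k_m}g^m$. Then
\[
V(f^m)\geq V(g^m)-2\norm{V^{k_m}-V}.
\]
Since $V$ is continuous, $V(f)\geq V(g)$ in the limit. That is, $f\succeq g$.\qed

\end{document}
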